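\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fd}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\boL}{\mathbb L}
\newcommand{\boR}{\mathbb R}
\newcommand{\Ups}{\Upsilon}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Dabs}{\mathsf D^{\mathsf{abs}}}
\newcommand{\Dsg}{\mathsf D^{\mathsf b}_{\mathit{Sing}}}
\newcommand{\Perf}{\mathit{Perf}}
\newcommand{\coh}{\text{--}\mathsf{coh}}
\newcommand{\lf}{\mathsf{lf}}
\newcommand{\wfl}{w\text{-}\mathsf{fl}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
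\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Refinements of matrix factorizations]
{Refinements of matrix factorizations \\
and a short proof of \\ the Efimov--Positselski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Efimov and Positselski
which identifies coherent matrix factorizations with the relative
singularity category of the zero locus, and locally free ones with
the kernel of the direct image on the singularity category.
The proof uses one explicit construction, which covers a matrix
factorization by another one with a contractible kernel.
Compositions of such covers are shown to suffice as denominators in
the absolute derived category.
Both halves of the theorem are deduced from this fact, without
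constructing the inverse functors in advance.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $w$ be a nonzero-divisor in a commutative ring~$R$.
A \emph{matrix factorization} of~$w$ consists of two maps in opposite
directions between finitely generated free $R$-modules whose
composition, in either order, is multiplication by~$w$.
The cokernel of either map is a module over $R/w$.
Eisenbud~\cite{Ei} found that, when $R$ is regular local, these
cokernels are exactly the maximal Cohen--Macaulay modules.
Buchweitz~\cite{Bu} and Orlov~\cite{Or1} turned this correspondence
into an equivalence between the homotopy category of matrix
factorizations and the singularity category of the hypersurface.

On a nonaffine scheme $X$, the homotopy category has to be replaced
by a quotient, such as Positselski's \emph{absolute derived
category}~\cite{Po1}.
For regular $X$ the equivalence then persists \cite{PV,LP,Or2}.
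For singular $X$, Orlov~\cite{Or2} proved that the cokernel functor
$\Sigma$ from locally free matrix factorizations to the singularity
category of the zero locus $X_0$ is still fully faithful.

Efimov and Positselski \cite[Theorem~2.7]{EP} completed the picture.
They showed that the absolute derived category of \emph{coherent}
matrix factorizations is equivalent to the singularity category of
$X_0$ \emph{relative to}~$X$, and that the image of $\Sigma$ is
the kernel of the direct image functor to the singularity category
of~$X$.
The projective case of the latter result was also treated by Burke
and Walker~\cite{BW}, and an equivariant version of the former is due
to Hirano~\cite{Hi}.
The aim of this paper is to give a short proof of the whole of
\cite[Theorem~2.7]{EP}, under its original hypotheses.

We know of two earlier approaches.
The proof in~\cite{EP} begins with comparison theorems for absolute
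derived categories \cite[Theorem~1.4, Proposition~1.5, and
Corollary~2.6]{EP}, later generalized in~\cite{Po2}.
These allow one to derive the cokernel functor, after one has checked,
following \cite{PV,Or2}, that it is triangulated and annihilates
absolutely acyclic objects.
The derived cokernel is then shown to be inverse to a functor $\Ups$,
suggested in~\cite{LP}, which regards a complex on $X_0$ as a matrix
factorization on~$X$.
One of the two isomorphisms of functors needs a separate argument for
its naturality.

The second approach \cite[Remark~2.7]{EP} gives the equivalence for
coherent matrix factorizations.
It relies on Efimov's theorem \cite[Proposition~A.3]{Ef}, which
presents the absolute derived category as a quotient of the bounded
derived category of the abelian category of matrix factorizations,
and on a semiorthogonal decomposition of that bounded derived
category.
The same presentation is used by Lehmann and Sibilla~\cite{LS} for
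factorizations with several factors.

Our argument works with $\Ups$ alone.
Given a matrix factorization $M$ and a surjection $\pi$ onto it from
a graded vector bundle, the pairs $(e,e')$ with $d\pi(e)=\pi(e')$
form a new matrix factorization, which maps onto $M$ with
a contractible kernel.
We call compositions of such maps \emph{refinements}.
The one technical step is to show that refinements suffice as
denominators in the absolute derived category.
Cokernels turn refinements into isomorphisms in the relative
singularity category, and it follows at once that $\Ups$ is full and
annihilates no nonzero object.
Refinements also preserve local freeness, which gives the second half
of the theorem.
Thus we need neither resolutions of matrix factorizations nor
the derived category of their abelian category.
The properties of the cokernel functor which served as the input of
the original proof become consequences of the theorem.

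Several ingredients are borrowed, and are proved again below.
The matrix factorization of pairs appears in
\cite[Section~1.6, Lemma~H]{EP}, where it serves in the proof of
a different theorem.
Our Proposition~\ref{acyclic} follows the plan of
\cite[Proposition~1.5]{EP} and uses the observation made in Lemma~E
there; with the present choice of denominators, Lemma~F becomes
unnecessary.
Lemmas~\ref{syzygies}, \ref{adjoints}, and~\ref{cokernels}(a--c)
collect standard arguments from \cite{Or1,Or2,EP}.
Deducing faithfulness from fullness is a device of Rickard~\cite{Ri},
which Orlov applied to~$\Sigma$ in \cite[Theorem~3.4]{Or2}.
Our contribution is to use refinements as the denominators, and to
deduce the theorem directly from the resulting description of
morphisms.

The paper has two sections.
Section~1 describes morphisms in the absolute derived category, and
Section~2 contains the theorem and its proof.
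Statements are cited by the numbers of their subsections.
Beyond generalities on Verdier localization and coherent sheaves,
the only result we quote is duality for the embedding of a Cartier
divisor, stated in Section~\ref{adjoints}.

\section{Morphisms in the Absolute Derived Category}

\subsection{Matrix factorizations} \label{definitions}
We fix a separated Noetherian scheme $X$ on which every coherent sheaf
is a quotient of a vector bundle, a line bundle $\L$ on $X$, and
a section $w\in\L(X)$ such that $w\colon\O_X\rarrow\L$ is injective.
All sheaves are coherent.

By a \emph{graded sheaf} we mean a sequence of sheaves
$E=(E^n)_{n\in\mathbb Z}$ on $X$ with identifications
$E^{n+2}=E^n\ot\L$.
Homogeneous morphisms of graded sheaves are required to respect these
identifications.
A graded sheaf thus amounts to the pair $(E^{-1},E^0)$, and so is
a quotient of a locally free graded sheaf.
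The section $w$ acts on every graded sheaf by an endomorphism of
degree~$2$.
A sheaf or graded sheaf is called \emph{$w$-flat} if $w$ acts on it
injectively.
Vector bundles and their subsheaves are $w$-flat.

A \emph{matrix factorization} is a graded sheaf $M$ with
an endomorphism $d$ of degree~$1$ such that $d^2=w$.
If $M$ is $w$-flat, then $d$ is injective.
Homogeneous morphisms between two matrix factorizations form a complex
$\Hom(M,N)$ with the differential $f\mapsto df-(-1)^{|f|}fd$.
Its cocycles are the \emph{closed morphisms}; they have degree~$0$
unless we say otherwise.
Shifts, cones, and totalizations are defined as for complexes.
Writing $\B=(X,\L,w)$ as in~\cite{EP}, we denote by
$$
 \B\coh\ \supset\ \B\coh_{\wfl}\ \supset\ \B\coh_\lf
$$
the DG-categories of all, of $w$-flat, and of locally free matrix
factorizations.

Let $\sE$ be one of these three.
Its \emph{absolute derived category} $\Dabs(\sE)$ is the quotient of
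the homotopy category $H^0(\sE)$ by the thick subcategory generated
by the totalizations of short exact sequences with terms in~$\sE$.
For $\sE=\B\coh$, the objects of this thick subcategory are called
\emph{absolutely acyclic}.
A short exact sequence with terms in $\sE$ gives a distinguished
triangle in $\Dabs(\sE)$.
In particular, if its first term is contractible, then its second
arrow is invertible in $\Dabs(\sE)$.

\subsection{Refinements} \label{refinements}
Let $M$ be a matrix factorization, $E$ a locally free graded sheaf,
and $\pi\colon E\rarrow M$ a surjective morphism of graded sheaves of
degree~$0$.
Put
\begin{gather*}
 M_\pi^n=\{(e,e')\in E^n\oplus E^{n+1}\mid d\pi(e)=\pi(e')\}, \\
 d(e,e')=(e',we), \qquad p(e,e')=\pi(e).
\end{gather*}
Since $d\pi(e')=d^2\pi(e)=\pi(we)$, the pair $(e',we)$ lies in
$M_\pi^{n+1}$.
Clearly $d^2=w$ and $pd=dp$.
So $M_\pi$ is a matrix factorization and $p\colon M_\pi\rarrow M$ is
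a closed morphism.
As a morphism of graded sheaves, \emph{$p$ factors through~$\pi$}.

\begin{lem}
The morphism $p$ is surjective, and its kernel is contractible.
Both $M_\pi$ and\/ $\ker p$ are $w$-flat.
If $M$ is locally free, then so are both of them.
\end{lem}

\begin{proof}
The morphism $p$ is surjective because $\pi$ is.
Its kernel consists of all pairs $(k,k')$ of sections of $\ker\pi$,
and $(k,k')\mapsto(0,k)$ is a contracting homotopy.
Finally, $M_\pi^n$ is the kernel of a surjection
$E^n\oplus E^{n+1}\rarrow M^{n+1}$.
Hence it is $w$-flat, as is its subsheaf $(\ker p)^n$.
The last assertion holds because the kernel of a surjection of vector
bundles is a vector bundle.
\end{proof}

A \emph{refinement} of $M$ is a composition $s\colon M'\rarrow M$ of
finitely many morphisms of the form~$p$.
By the lemma, if $M$ belongs to one of our three DG-categories $\sE$,
then so does $M'$, and $s$ is invertible in $\Dabs(\sE)$.

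\subsection{Morphisms into absolutely acyclic objects} \label{acyclic}
The rest of the paper depends on the following property of
refinements.

\begin{prop}
Let $f\colon M\rarrow A$ be a closed morphism, of any degree, into
an absolutely acyclic matrix factorization.
Then $fs$ is homotopic to zero for some refinement $s$ of~$M$.
\end{prop}

\begin{proof}
Consider the class of objects $A\in H^0(\B\coh)$ for which
the conclusion holds for all $M$ and~$f$.
It is closed under shifts and direct summands.
Suppose that $A'\rarrow A\rarrow A''\rarrow A'[1]$ is a distinguished
triangle with $A'$ and $A''$ in the class.
After one refinement, the composition $M\rarrow A\rarrow A''$ vanishes,
so $f$ factors through~$A'$; a further refinement annihilates
the resulting morphism to~$A'$.
Thus the class is a thick subcategory, and we may assume that $A$ is
the totalization of a short exact sequence $U\rarrow V\rarrow W$.

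For any matrix factorization $N$, the complex $\Hom(N,A)$ is
the totalization of
$$
 \Hom(N,U)\rarrow\Hom(N,V)\rarrow\Hom(N,W).
$$
Replacing the last term by the image of the middle one gives a short
exact sequence of complexes.
Therefore the homogeneous morphisms $N\rarrow A$ whose $W$-component
lifts to $V$, as a morphism of graded sheaves, form an acyclic
subcomplex of $\Hom(N,A)$.

Let $g\colon M\rarrow W$ be the $W$-component of~$f$.
Form the fibered product $M\times_WV$ of graded sheaves, graded so that
its projection to $M$ has degree~$0$, and choose a locally free graded
sheaf $E$ mapping onto it.
Then the projection $\pi\colon E\rarrow M$ is surjective, and $g\pi$
lifts to~$V$.
Since $p\colon M_\pi\rarrow M$ factors through $\pi$, the morphism $gp$
lifts to $V$ as well.
So $fp$ is a cocycle in the acyclic subcomplex of $\Hom(M_\pi,A)$, and
hence a coboundary.
\end{proof}

\subsection{Fractions} \label{fractions}
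We can now describe morphisms in the absolute derived category.

\begin{cor}
\textup{(a)} Every morphism $M\rarrow N$ in\/ $\Dabs(\B\coh)$ has
the form $fs^{-1}$, where $s\colon M'\rarrow M$ is a refinement and
$f\colon M'\rarrow N$ is a closed morphism. \par
\textup{(b)} If a closed morphism $f\colon M\rarrow N$ vanishes in\/
$\Dabs(\B\coh)$, then $fs$ is homotopic to zero for some refinement $s$
of~$M$. \par
\textup{(c)} The natural functors from\/ $\Dabs(\B\coh_\lf)$ and\/
$\Dabs(\B\coh_{\wfl})$ to\/ $\Dabs(\B\coh)$ are fully faithful, and
the second one is an equivalence.
\end{cor}

\begin{proof}
Part~(a): write the morphism as $gt^{-1}$, where
$t\colon M''\rarrow M$ has an absolutely acyclic cone.
By Proposition~\ref{acyclic}, some refinement $s$ annihilates
$M\rarrow\cone(t)$.
Then $s=tu$ in the homotopy category for some $u$, and
$gt^{-1}=(gu)s^{-1}$.

Part~(b): in the homotopy category $f$ factors through an absolutely
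acyclic object, so Proposition~\ref{acyclic} applies.

Part~(c): let $\sE$ be $\B\coh_\lf$ or $\B\coh_{\wfl}$.
Refinements of objects of $\sE$ stay in $\sE$ and are invertible in
$\Dabs(\sE)$.
So the functor is full by~(a).
It is faithful by~(b), applied to the numerator of a fraction in
$\Dabs(\sE)$.
Lastly, any $M$ is isomorphic in $\Dabs(\B\coh)$ to the $w$-flat
object~$M_\pi$.
\end{proof}

\section{Singularity Categories of the Zero Locus}

\subsection{Relative singularity category} \label{relative}
Let $i\colon X_0\rarrow X$ be the zero scheme of~$w$.
For $Y=X$ or $X_0$, we write $\Db(Y)$ for the bounded derived category
of coherent sheaves.
It is a full subcategory in the derived category of all $\O_Y$-modules
\cite[2.2.2]{Il}.
As $Y$ has enough vector bundles, the thick subcategory
$\Perf(Y)\subset\Db(Y)$ of perfect complexes consists of the objects
isomorphic to bounded complexes of vector bundles.
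The \emph{singularity category} is $\Dsg(Y)=\Db(Y)/\Perf(Y)$.

The sheaf $i_*\O_{X_0}$ has the resolution
$w\colon\L^{-1}\rarrow\O_X$.
Hence $\boL i^*$ takes $\Db(X)$ to $\Db(X_0)$, and $\boL i^*E=i^*E$
for $w$-flat~$E$.
Also, the direct image of a vector bundle on $X_0$ has flat dimension
at most~$1$, so $i_*$ preserves perfect complexes.

Let $\sN\subset\Db(X_0)$ be the thick subcategory generated by
the image of~$\boL i^*$.
The \emph{relative singularity category} \cite[Section~2.1]{EP} is
$$
 \Dsg(X_0/X)=\Db(X_0)/\sN.
$$
Any sheaf on $X$ is the quotient of a vector bundle by a subsheaf, and
both of these are $w$-flat.
So $\sN$ is generated by the sheaves $i^*E$ with $E$ $w$-flat.

\subsection{Syzygies} \label{syzygies}
Every sheaf on $X_0$ is a quotient of the restriction of a vector
bundle on~$X$.
Thus any $F\in\Db(X_0)$ has a bounded above resolution $P$ by such
restrictions.
Put $\Omega_n=\coker(P^{-n-1}\to P^{-n})$.
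For all large $n$ there are exact sequences
$0\rarrow\Omega_{n+1}\rarrow P^{-n}\rarrow\Omega_n\rarrow0$ and
distinguished triangles
\begin{equation} \label{truncation}
 P^{>-n}\rarrow F\rarrow\Omega_n[n]\rarrow P^{>-n}[1],
\end{equation}
where the stupid truncation $P^{>-n}$ belongs to both $\Perf(X_0)$
and~$\sN$.

\begin{lem}
\textup{(a)} For all large $n$, one has $F\simeq\Omega_n[n]$ in\/
$\Dsg(X_0)$ and in\/ $\Dsg(X_0/X)$. \par
\textup{(b)} If $i_*F$ is perfect, then $i_*\Omega_n$ has flat
dimension at most\/~$1$ for all large~$n$. \par
\textup{(c)} The subcategory\/ $\sN$ contains $\Perf(X_0)$.
\end{lem}

\begin{proof}
Part~(a) is clear from~\eqref{truncation}.
In part~(b), the same triangle shows that $i_*\Omega_n$ is perfect, so
its flat dimension $\fd i_*\Omega_n$ is finite.
Since $\fd i_*P^{-n}\le1$, the exact sequences give
$\fd i_*\Omega_{n+1}\le\max(1,\,\fd i_*\Omega_n-1)$, and the assertion
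follows.

For part~(c), let $F$ be a vector bundle on~$X_0$.
The middle arrow of~\eqref{truncation} lies in
$H^n(X_0,F^\vee\ot\Omega_n)$.
As $X_0$ is separated, this group vanishes once $n$ exceeds the number
of sets in a finite affine covering.
Then $F$ is a direct summand of $P^{>-n}\in\sN$.
\end{proof}

\subsection{Adjoint functors} \label{adjoints}
The functor $i_*\colon\Db(X_0)\rarrow\Db(X)$ is right adjoint
to~$\boL i^*$.
Duality for a Cartier divisor
\cite[Theorem~III.6.7 and Corollary~III.7.3]{Ha} says that it is also
left adjoint to $\boR i^!\simeq\boL i^*({-}\ot\L)[-1]$.
Equivalently, $i_*({-})\ot\L[-1]$ is left adjoint to~$\boL i^*$.

All these functors preserve perfect complexes, so they descend to
the singularity categories together with the units and counits of
adjunction.
We obtain a functor $i^\circ\colon\Dsg(X)\rarrow\Dsg(X_0)$, induced by
$\boL i^*$, with a right adjoint $i_\circ$, induced by $i_*$, and
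a left adjoint $i_\bullet=i_\circ({-})\ot\L[-1]$.

By Lemma~\ref{syzygies}(c), there is a natural functor
$$
 Q\colon\Dsg(X_0)\rarrow\Dsg(X_0/X).
$$
It is the Verdier localization by $\sN/\Perf(X_0)$, that is, by
the thick subcategory generated by the image of~$i^\circ$.
Let $\sK\subset\Dsg(X_0)$ be the full subcategory of objects
annihilated by~$i_\circ$.

\begin{lem}
The subcategory\/ $\sK$ coincides with the kernel of $i_\bullet$ and
with both the left and the right orthogonal to the image of~$i^\circ$.
The restriction of $Q$ to\/ $\sK$ is fully faithful.
\end{lem}

\begin{proof}
By adjunction, the right orthogonal is the kernel of $i_\circ$ and
the left orthogonal is the kernel of~$i_\bullet$.
The two kernels agree, as the functors differ by an autoequivalence.
For $F\in\sK$, the functor $\Hom(F,{-})$ therefore vanishes on
the kernel of $Q$, and so inverts all the denominators of this
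localization.
Hence $Q$ is bijective on morphisms with source~$F$.
\end{proof}

\subsection{Cokernels} \label{cokernels}
A bounded complex $F$ of sheaves on $X_0$ defines a matrix
factorization $\Ups(F)$ with the components
$$
 \Ups(F)^n=\textstyle\bigoplus_{m\in\mathbb Z}
 i_*F^{n-2m}\ot\L^{\ot m}
$$
and the differential coming from $F$; here $d^2$ and $w$ are both zero.
This is an exact DG-functor commuting with shifts and cones.
The canonical filtration of a bounded acyclic complex has contractible
successive quotients, so $\Ups$ takes such a complex to an absolutely
acyclic object.
We get a triangulated functor
$\Ups\colon\Db(X_0)\rarrow\Dabs(\B\coh)$.

For a matrix factorization $M$, the sheaf
$$
 \Xi(M)=\coker(d\colon M^{-1}\to M^0)
$$
is annihilated by $w=d^2$, and we view it as a sheaf on~$X_0$.
For now, $\Xi$ is just an additive functor on closed morphisms.
The projection $M^0\rarrow\Xi(M)$ extends by zero in odd degrees to
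a surjective closed morphism
$$
 \eta_M\colon M\rarrow\Ups\Xi(M),
$$
natural with respect to closed morphisms.

\begin{lem}
\textup{(a)} If $M$ is $w$-flat, then $\eta_M$ is invertible in\/
$\Dabs(\B\coh)$. \par
\textup{(b)} Every sheaf $F$ on $X_0$ is isomorphic to $\Xi(M)$ for
some $w$-flat~$M$.
One can choose $M$ to be locally free if\/ $\fd i_*F\le1$, and to be
contractible if $F=i^*E$ with $E$ $w$-flat. \par
\textup{(c)} If $M$ is $w$-flat and a closed morphism
$f\colon M\rarrow N$ is homotopic to zero, then $\Xi(f)$ vanishes in\/
$\Dsg(X_0/X)$. \par
\textup{(d)} If $s$ is a refinement of a $w$-flat matrix factorization,
then $\Xi(s)$ is invertible in\/ $\Dsg(X_0/X)$.
\end{lem}

\begin{proof}
A matrix factorization is contractible if one of its two differentials
is an isomorphism: the inverse map, extended by zero in the degrees of
the other parity, is a contracting homotopy.
This applies to the kernel of $\eta_M$, whose components in degrees
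$-1$ and $0$ are $M^{-1}$ and $d(M^{-1})$, and proves~(a).

Part~(b): let $E\rarrow i_*F$ be a surjection from a $w$-flat sheaf,
with kernel~$E'$.
As $w$ annihilates $i_*F$, we can define $M$ in degrees $-2$, $-1$, $0$
by
$$
 E\ot\L^{-1}\overset{w}\rarrow E'\hookrightarrow E.
$$
Then $M$ is $w$-flat and $\Xi(M)=F$.
If $E$ is chosen to be a vector bundle and $\fd i_*F\le1$, then $E'$ is
a vector bundle too.
For the natural surjection $E\rarrow i_*i^*E$, the first arrow is
an isomorphism, so $M$ is contractible.

Part~(c): if $f=dh+hd$, then $\Xi(f)$ is the composition
$$
 \Xi(M)\overset{d}\rarrow i^*M^1\overset{h}\rarrow\Xi(N).
$$
The first map is well defined because $d(dM^{-1})=wM^{-1}$.
The middle term belongs to~$\sN$.

Part~(d): it suffices to treat $p\colon M_\pi\rarrow M$ with $M$
$w$-flat.
Since the differential of $M$ is injective, the snake lemma gives
an exact sequence
$$
 0\rarrow\Xi(\ker p)\rarrow\Xi(M_\pi)\rarrow\Xi(M)\rarrow0.
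$$
By Lemma~\ref{refinements}, $\ker p$ is $w$-flat and contractible.
So the first term vanishes in $\Dsg(X_0/X)$ by~(c), applied to
the identity of $\ker p$.
\end{proof}

By parts (a) and~(b), one has $\Ups(i^*E)\simeq0$ for every $w$-flat
sheaf~$E$.
Thus $\Ups$ annihilates $\sN$ and induces a triangulated functor
$$
 \Ups\colon\Dsg(X_0/X)\rarrow\Dabs(\B\coh).
$$

\subsection{Main theorem} \label{main}
We keep the assumptions of Section~\ref{definitions}.

\begin{thm}[Efimov--Positselski {\cite[Theorem~2.7]{EP}}]
\textup{(a)} The functor\/ $\Ups$ is an equivalence between\/
$\Dsg(X_0/X)$ and\/ $\Dabs(\B\coh)$.
Its inverse\/ $\boL\Xi$ is given by\/ $\Xi$ on $w$-flat matrix
factorizations and closed morphisms between them. \par
\textup{(b)} On locally free matrix factorizations, $\Xi$ induces
a fully faithful triangulated functor\/ $\Sigma$, and the square in
the diagram
$$
\xymatrix@C=3.5em@R=3em{
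 \Dabs(\B\coh_\lf) \ar[r]^-{\Sigma} \ar[d]_{J}
 & \Dsg(X_0) \ar[d]^{Q} \ar@<.6ex>[r]^-{i_\bullet,\ i_\circ}
 & \Dsg(X) \ar@<.6ex>[l]^-{i^\circ} \\
 \Dabs(\B\coh) \ar@<.6ex>[r]^-{\boL\Xi}
 & \Dsg(X_0/X) \ar@<.6ex>[l]^-{\Ups}
}
$$
commutes up to an isomorphism of triangulated functors.
The natural functor $J$ is fully faithful, and $Q$ is the Verdier
localization by the thick subcategory generated by the image
of~$i^\circ$.
The functors $i_\bullet$ and $i_\circ$ are, respectively, left and
right adjoint to~$i^\circ$. \par
\textup{(c)} The essential image of\/ $\Sigma$ is equal to each of
the following: the kernel of $i_\circ$, the kernel of $i_\bullet$,
the left orthogonal to the image of $i^\circ$, and the right
orthogonal to the image of~$i^\circ$.
\end{thm}

For regular $X$ one has $\Dsg(X)=0$, so all four sides of the square
are equivalences.
In particular, the theorem contains \cite[Theorems~3.4 and~3.5]{Or2}.

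\begin{proof}[Proof of part~\textup{(a)}]
The functor $\Ups$ is \emph{essentially surjective}, since
$M\simeq M_\pi\simeq\Ups\Xi(M_\pi)$ for any matrix factorization~$M$.

By Lemmas \ref{syzygies}(a) and~\ref{cokernels}(b), any two objects of
$\Dsg(X_0/X)$ become, after a common shift, isomorphic to $\Xi(M)$ and
$\Xi(N)$ with $M$ and $N$ $w$-flat.
In the next two steps we may therefore consider only such objects.

The functor $\Ups$ is \emph{full}.
Given $\phi\colon\Ups\Xi(M)\rarrow\Ups\Xi(N)$, use
Corollary~\ref{fractions}(a) to write
$\eta_N^{-1}\phi\,\eta_M=fs^{-1}$, where $s\colon M'\rarrow M$ is
a refinement and $f\colon M'\rarrow N$ is closed.
The morphism $\Xi(s)$ is invertible by Lemma~\ref{cokernels}(d).
By the naturality of~$\eta$,
$$
 \phi=(\eta_Nf)(\eta_Ms)^{-1}
 =\bigl(\Ups\Xi(f)\,\eta_{M'}\bigr)
  \bigl(\Ups\Xi(s)\,\eta_{M'}\bigr)^{-1}
 =\Ups\bigl(\Xi(f)\,\Xi(s)^{-1}\bigr).
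$$

The functor $\Ups$ \emph{annihilates no nonzero object}.
If $\Ups\Xi(M)\simeq0$, then $\id_M$ vanishes in $\Dabs(\B\coh)$.
By Corollary~\ref{fractions}(b), some refinement $s$ of $M$ is
homotopic to zero.
By Lemma~\ref{cokernels}(c,\,d), the morphism $\Xi(s)$ is both zero
and invertible.
So $\Xi(M)\simeq0$ in $\Dsg(X_0/X)$.

It follows formally that $\Ups$ is \emph{faithful}.
Let $u\colon F\rarrow G$ satisfy $\Ups(u)=0$, and let $v$ be
the morphism from $G$ to a cone of~$u$.
Then $\Ups(v)$ has a left inverse, which by fullness is of
the form~$\Ups(r)$.
The cone of $rv$ is annihilated by $\Ups$, so $rv$ is invertible.
Since $rvu=0$, we conclude that $u=0$.

Thus $\Ups$ is a triangulated equivalence.
Applying its inverse $\boL\Xi$ to $\eta_M$ gives a natural isomorphism
$\boL\Xi(M)\simeq\Xi(M)$ for $w$-flat~$M$.
In view of Corollary~\ref{fractions}(c), this says that $\boL\Xi$ is
the derived cokernel functor of~\cite{EP}.
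\end{proof}

\begin{proof}[Proof of parts~\textup{(b)} and~\textup{(c)}]
The assertions about $J$, about $Q$, and about the adjoint functors
were proved in Sections \ref{fractions} and~\ref{adjoints}.
By part~(a) and Lemma~\ref{adjoints}, we now have two fully faithful
triangulated functors
$$
 \Dabs(\B\coh_\lf)\overset{J}\rarrow\Dabs(\B\coh)
 \overset{\Ups Q}\longleftarrow\sK.
$$
They have the same essential image.
Indeed, if $M$ is locally free, then $M^{-1}\rarrow M^0$ is a locally
free resolution of $i_*\Xi(M)$.
Hence $\Xi(M)\in\sK$, and $\eta_M$ identifies $J(M)$ with
$\Ups Q\,\Xi(M)$.
Conversely, if $F\in\sK$, then $i_*F$ is perfect.
By Lemmas \ref{syzygies}(a,\,b) and~\ref{cokernels}(b), one has
$F\simeq\Xi(M)[n]$ in $\Dsg(X_0)$ for some locally free $M$ and
some~$n$.
So $\Ups Q(F)\simeq J(M[n])$.

Consequently, there is a triangulated equivalence
$\Sigma\colon\Dabs(\B\coh_\lf)\rarrow\sK$ with
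$\Ups Q\,\Sigma\simeq J$, which is the commutativity of the square.
Since $\Ups Q$ is fully faithful on $\sK$, the isomorphisms $\eta_M$
give isomorphisms $\Sigma(M)\simeq\Xi(M)$ in $\Dsg(X_0)$, natural with
respect to closed morphisms.
Every morphism in $\Dabs(\B\coh_\lf)$ is a fraction of closed
morphisms, so $\Sigma$ is the functor induced by $\Xi$, that is,
Orlov's cokernel functor.
This proves~(b).
The essential image of $\Sigma$ is $\sK$, and (c) follows from
Lemma~\ref{adjoints}.
\end{proof}

\begin{rem}
The triangulated structures obtained on $\boL\Xi$ and $\Sigma$ are
the usual ones.
Indeed, $\Xi$ takes a short exact sequence of $w$-flat matrix
factorizations to a short exact sequence of sheaves, $\eta$ is
a morphism of short exact sequences, and $\Ups$ commutes with cones.
So both functors take connecting morphisms to connecting morphisms.
Applied to $M\rarrow\cone(\id_M)\rarrow M[1]$, this gives the usual
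isomorphism $\Xi(M[1])\simeq\Xi(M)[1]$.

In the proof of part~(a), vector bundles served only as a supply of
$w$-flat sheaves.
Consider any abelian category with an autoequivalence $L$ and a natural
transformation $w\colon\mathrm{Id}\rarrow L$ commuting with $L$, in
which every object is a quotient of a $w$-flat one.
If $w$-flat objects are used in place of vector bundles in Sections
\ref{refinements}, \ref{acyclic}, and~\ref{syzygies}, the same proof
gives part~(a) in this setting, which is that of
\cite[Remark~2.7]{EP}.
\end{rem}

\end{document}
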